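\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bc}{\bar\chi}
\newcommand{\bx}{\bar\xi}
\begin{document}
\title{\textbf{Cutoff Independence for ERG}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact renormalization group equations for the three dimensional
scalar theory are studied with no truncation and no expansion
parameter.  We show that the flow defined by normalization conditions
on the vertices stays within constant factors of Parisi's massive
scheme, all the way to the critical point.  It follows that the
anomalous dimensions at the Wilson-Fisher fixed point do not depend on
the cutoff function.  The comparison holds for every cutoff function of
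Pauli-Villars type.  It extends to rapidly decaying cutoff functions,
normalized at a large mass, if the fixed point exists for one cutoff
function of the first type.
\end{abstract}

\section{Introduction}

The exact renormalization group (ERG) of K.~Wilson \cite{WK} and
J.~Polchinski \cite{Pol} contains an arbitrary cutoff function $K$.
H.~Sonoda \cite{Son} added counterterms to Polchinski's equation for
$\phi^4$ theory in three dimensions, fixed them by normalization
conditions, and obtained functions $\beta$, $\beta_m$, $c$, $\eta$ from
which the Wilson-Fisher fixed point can be computed.  His low order
values of $\beta_m^*$ and $\eta^*$ depend on $K$.  He expected the exact
values not to, and left this open.

Cutoff independence has since been explained by changes of field
variables, which map a given fixed point action for one $K$ to a fixed
point action for another \cite{LM,Son15,IIS}.  These arguments take for
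granted that the transformed action exists and is quasi-local.  They do
not tell us whether the normalization conditions can be solved at strong
coupling, or where the resulting flow goes.  In this paper we compare
the flows themselves, by inequalities that hold at any coupling.

We treat two classes of cutoff functions.
\begin{enumerate}
\item \textbf{Pauli-Villars type.}  The high momentum propagator has a
spectral representation,
\begin{equation}
\frac{1-K(p)}{p^2} = \int \frac{d\rho(b)}{p^2+b} \label{PV}
\end{equation}
where $\rho$ is any probability measure with compact support in
$(0,\infty)$.
\item \textbf{Rapidly decaying type.}  The function $p^2K/(1-K)$ is a
nonnegative Schwartz function of $p$, positive at $p=0$.  An example is
$K=\e^{-p^2}$.
\end{enumerate}
Let $t$ be the logarithmic scale and $Z(t)$ the wave function factor of
the ERG flow.  Let $\chi$ and $\xi$ be the susceptibility and correlation
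length of the theory without any cutoff, at the mass selected by the
normalization conditions.  Our main result is that these conditions can
be solved for every $t$, and that
\begin{equation}
\fbox{$\displaystyle \xi \asymp \e^{t},\qquad Z \asymp \xi^2/\chi$}
\label{main}
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants
independent of $t$.  For the first class (\ref{main}) needs no
assumption, and the running coupling is also comparable to the physical
one.  For the second class we need a large normalization mass and the
moment bound (\ref{S}) below, which holds if the fixed point exists for
one $K$ of the first class.  We do not prove that the flow converges.
We prove that, when it does, its exponents are those of the critical
point.

In sect.~\ref{norm} we set up the normalization conditions.  We derive
(\ref{main}) for the first class in sect.~\ref{ferro}, and for the second
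in sect.~\ref{rapid}.  In sect.~\ref{WF} we apply it to the fixed point.
Throughout, the bare quartic coupling is the unit of mass, and
\begin{equation}
k \equiv \e^{-t}
\end{equation}
is the cutoff scale.

\section{First rewriting: normalization conditions \label{norm}}

\subsection{The theory without a cutoff}

The bare action is
\begin{equation}
S_B = \int d^3x \left( \frac12 (\nabla\phi)^2 + \frac12 (\tau +
\delta\tau)\,\phi^2 + \frac{1}{4!}\phi^4 \right)
\end{equation}
where $\delta\tau$ is the usual one- and two-loop counterterm, chosen
independent of $\tau$.  We work on a periodic lattice, with bounds that
are uniform in its size and spacing, and remove it in Appendix A.  With
$G(x)=\vev{\phi(0)\phi(x)}$ and the connected functions $U_{2n}$, we
define
\begin{equation}
\chi = \int G,\quad \xi^2 = \frac{1}{6\chi}\int x^2 G,\quad
\chi_4 = \int U_4(0,x,y,z),\quad g = - \frac{\chi_4}{\chi^2\xi^3}
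\end{equation}
These are the variables of Parisi's scheme \cite{Par}.  They know nothing
about $K$.

We use the following known inequalities.  They hold for Ising
ferromagnets, and hence \cite{SG} for the lattice $\phi^4$ theory with
any additional ferromagnetic couplings.
\begin{enumerate}
\item The inequalities of Griffiths and Lebowitz \cite{Leb} give $G\ge0$,
$U_4\le0$, and
\begin{equation}
0 \le \vev{\phi_1\phi_2;\phi_3\phi_4} \le G_{13}G_{24}+G_{14}G_{23}
\label{leb}
\end{equation}
where the semicolon denotes the covariance.  Moreover $|U_4|\le
2G_{12}G_{34}$, for each of the three pairings \cite{Aiz}.
\item $U_6\ge0$ \cite{Shl}, and $|U_4|$ increases with each ferromagnetic
coupling \cite{CJN}.
\item In an arbitrary real external field $\psi(x)$,
\begin{equation}
0 \le \vev{\phi(x);\phi(y)}_\psi \le G(x-y) \label{dss}
\end{equation}
The lower bound is the FKG inequality.  The upper bound is due to Ding,
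Song and Sun \cite{DSS}; see \cite{BD} for its $\phi^4$ form.
\end{enumerate}

We also quote the basic facts on the phase diagram.  For large $\tau$ the
theory is weakly coupled: $G$ decays exponentially at a rate of order
$\sqrt\tau$, uniformly in the lattice spacing, and $\tau\chi$ and
$\tau\xi^2$ tend to $1$ \cite{BFS}.  There is a finite $\tau_c$ such that
$\chi$ is finite for $\tau>\tau_c$ and diverges as $\tau\downarrow\tau_c$
\cite{FSS,MR}.  Eq.~(\ref{leb}) gives
\begin{equation}
0 \le \frac{\partial \chi^{-1}}{\partial\tau} \le 1,\qquad
\tau-\tau_c \ge \frac1\chi \label{mf}
\end{equation}
The infrared bound \cite{FSS} gives $\chi(1-\xi^2p^2)\le G(p)\le 1/p^2$.
At $p^2=1/(2\xi^2)$ this becomes $\xi^2\ge\chi/4$, so that $\xi$ also
diverges at $\tau_c$.

Finally, $g$ is bounded.  This is an absolute bound of the type found in
\cite{GJ,Sok}, and we derive the version that we need.  From $|U_4|\le
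2(G_{12}G_{24}G_{43}G_{31})^{1/2}$ and Young's inequality,
\[
|\chi_4| \le 2\,\|\sqrt G * \sqrt G\|_2^2 \le 2\left(\int
G^{2/3}\right)^3
\]
For the weight $w=1+x^2/\xi^2$ we have $\int Gw=7\chi$ and $\int
w^{-2}=\pi^2\xi^3$.  H\"older's inequality then gives
\begin{equation}
0\le g \le 98\pi^2 \label{abs}
\end{equation}

\subsection{The modified ERG equation}

We write
\begin{equation}
R(p) \equiv \frac{p^2K(p)}{1-K(p)},\qquad
h(p) \equiv \frac{1-K(p)}{p^2} = \frac{1}{p^2+R(p)}
\end{equation}
and rescale the field as $\Phi(x) = (Z/k)^{1/2}\phi(x/k)$.  In these
variables the theory without a cutoff has
\begin{equation}
\bc = Zk^2\chi,\qquad \bx = k\xi
\end{equation}
and the same $g$.  Thus (\ref{main}) says that $\bc\asymp\bx\asymp1$.

We give the bare mass parameter the value $\tau_B$, and define
\begin{equation}
\e^{W_t[I]} \equiv \int [d\Phi]\, \exp\left( -S_B - \frac12\int_p
R(p)\,\Phi(p)\Phi(-p) + \int I\Phi\right) \label{reg}
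\end{equation}
We call this the \textbf{regulated theory}.  The vertices $\V_{2n}$ of
the Wilson action are the Taylor coefficients of
$W_t[\varphi/h]-\frac12\int_p|\varphi(p)|^2/h(p)$.  Differentiating at
fixed $\tau_B$, with $\eta\equiv d\ln Z/dt$, we obtain up to a constant
\begin{eqnarray}
\frac{\partial W_t}{\partial t} &=& \int d^3x \left[\left(
\frac{\eta-5}{2} - x\cdot\nabla\right) I\right] \frac{\delta
W_t}{\delta I} \nonumber\\
&& +\, \frac12\int_p \left[(2-\eta-p\cdot\nabla_p)R\right]\,
\e^{-W_t}\frac{\delta^2\, \e^{W_t}}{\delta I(p)\,\delta I(-p)}
\end{eqnarray}
Since $h^2(2-\eta-p\cdot\nabla_p)R=[\Delta-\eta K(1-K)]/p^2$ with
$\Delta\equiv-p\cdot\nabla_pK$, this is Polchinski's equation with a wave
function counterterm, in the form used in \cite{IIS}.  The counterterm
differs from that of \cite{Son} by a change of variables of the second
type in that paper.  Unlike \cite{Son}, we keep the mass in the two-point
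vertex.

Let $G_R$, $\chi_R$, $\chi_{4,R}$ refer to the regulated theory, and let
$\Gamma(p)\equiv 1/G_R(p)-R(p)$.  We fix $M\ge0$ and determine
$\tau_B(t)$ and $Z(t)$ by
\begin{equation}
\Gamma(0) = M^2,\qquad \frac{\partial\Gamma}{\partial p^2}\Big|_{p=0}=1
\label{cond}
\end{equation}
At this normalization point we define
\begin{equation}
\lambda(t) \equiv -\frac{\chi_{4,R}}{\chi_R^4},\qquad
y(t) \equiv \frac{\partial\Gamma(0)}{\partial\tau_B}
\end{equation}
For $M=0$ we have $\V_2=O(p^4)$ and $\V_4(0,0,0,0)=-\lambda$.  These are
the conditions of \cite{Son}, with its conventional value $a_2\lambda$
of $\V_2(0,0)$ replaced by zero.  A general bare mass is labelled by
$m^2\equiv y(t)\,(\tau_B-\tau_B(t))$.  The RG equations are then
\begin{equation}
\frac{d\lambda}{dt}=\beta,\qquad \frac{dm^2}{dt} = (2+\beta_m)m^2+c
\end{equation}
where
\begin{equation}
2+\beta_m = \frac{d\ln y}{dt},\qquad c = -y\,\frac{d\tau_B(t)}{dt}
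\label{defs}
\end{equation}

By a \textbf{flow} we mean a differentiable branch of solutions of
(\ref{cond}) which starts from the trivial fixed point, so that $Z\to1$
and $\tau_B/k^2\to M^2$ as $t\to-\infty$.  The constant part of $R$ only
shifts the mass.  We therefore compare the regulated theory with the
theory without a cutoff at
\begin{equation}
\tau(t) \equiv \tau_B(t) + R(\infty)\, Z k^2 \label{tau}
\end{equation}
This is the mass at which $\chi$ and $\xi$ are evaluated in
(\ref{main}).  For $K=1/(1+p^2)$ and $M=0$ we recover Parisi's scheme
exactly: $\bc=\bx=1$ and $\lambda=g$.

\section{Second rewriting: ferromagnetic couplings \label{ferro}}

Let $K$ be of the type (\ref{PV}), and let $M\ge0$ be arbitrary.  The
reciprocal of a Stieltjes function is a complete Bernstein function
\cite{SSV}.  Here this means
\begin{equation}
R(p) = R(\infty) - J(p),\qquad J(p)=\int\frac{d\sigma(b)}{p^2+b}
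\end{equation}
where $\sigma$ is a finite positive measure with compact support in
$(0,\infty)$.  Hence $J(x)$ is a positive superposition of Yukawa
potentials.  The regulated theory is the theory at mass (\ref{tau}) with
the extra \emph{ferromagnetic} coupling $J$.  We put
\begin{equation}
j_0=\int J,\quad j_1=\frac16\int x^2J,\quad
h_0=\frac{1}{M^2+R(0)},\quad \kappa=j_0h_0
\end{equation}
None of these is assumed small.

We switch on the coupling as $sJ$, $0\le s\le1$, and denote the
resulting quantities by $G_s$, $\chi_s$, $\xi_s$, $\chi_{4,s}$.  Thus
$\chi_0=\bc$ and $\xi_0=\bx$.  With $z_s\equiv\xi_s^2/\chi_s$, the two
conditions (\ref{cond}) read
\begin{equation}
\chi_1=h_0,\qquad z_1=1+j_1 \label{condA}
\end{equation}
For the moment we impose only the first.

\subsection{Susceptibility and coupling}

We have
\begin{equation}
\partial_s G_s = G_s*J*G_s - X_s,\quad
X_s(x)\equiv\frac12\int d^3u\,d^3v\, J(u-v)\,|U_4(0,x,u,v)|
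\label{dG}
\end{equation}
By (\ref{leb}), $0\le X_s\le G_s*J*G_s$.  Hence
$0\le\partial_s\chi_s\le j_0\chi_s^2$, and
\begin{equation}
\frac{h_0}{1+\kappa} \le \bc \le \chi_s \le h_0 \label{chiA}
\end{equation}

For the four-point function, the same differentiation gives
\[
\partial_s\chi_{4,s} = 4j_0\chi_s\,\chi_{4,s} + \frac12\int
J(u-v)\,U_6(0,x_1,x_2,x_3,u,v)
\]
Since $\chi_{4,s}\le0$ and $U_6\ge0$, the last term can only slow the
growth of $|\chi_{4,s}|$.  Combining this with the monotonicity of
$|U_4|$, we obtain
\begin{equation}
g\,\bc^2\bx^3 \le |\chi_{4,s}| \le \e^{4\kappa}\, g\,\bc^2\bx^3
\label{chi4}
\end{equation}

\subsection{Correlation length}

As $G_0\le G_1$, the second moments obey $\bc\,\bx^2\le h_0^2z_1$.
Therefore
\begin{equation}
z_1 \ge \frac{\bx^2}{(1+\kappa)h_0} \label{zlow}
\end{equation}

The opposite bound is the essential step.  We must exclude that $\bx$ is
tiny while the long range coupling $J$ alone builds up the correlation
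length required by (\ref{condA}).  Define
\begin{equation}
\omega_s(r) \equiv \frac12\int d^3x\,d^3u\, |U_4(0,x,u,u+r)|
\end{equation}
Then $\int X_s=\int J\omega_s$.  We have two bounds on $\omega_s$:
\begin{equation}
0\le\omega_s(r)\le\chi_s^2,\qquad \int\omega_s=\frac12|\chi_{4,s}|
\label{omega}
\end{equation}
the first of which follows from (\ref{leb}).  We use the first on the
part of $J$ exceeding $1/\bx$, and the second on the rest.  With
(\ref{abs}) and (\ref{chi4}), this gives
\begin{equation}
\int X_s \le \varepsilon(\bx) \equiv h_0^2\int \left(J-\bx^{-1}\right)_+
+ 49\pi^2\e^{4\kappa}h_0^2\,\bx^2
\end{equation}
Since $J$ is integrable, $\varepsilon(\bx)\to0$ as $\bx\to0$.

Now we take the zeroth and second moments of (\ref{dG}).  In the
derivative of $z_s$ the terms with $j_0$ cancel, and we find
\begin{equation}
\partial_sz_s = j_1 - \frac{1}{6\chi_s^2}\int x^2X_s +
\frac{2z_s}{\chi_s}\int X_s
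\le j_1 + \frac{2(1+\kappa)}{h_0}\,\varepsilon(\bx)\, z_s
\end{equation}
Integrating from $z_0=\bx^2/\bc$, we obtain
\begin{equation}
z_1 \le \left( j_1+\frac{1+\kappa}{h_0}\,\bx^2\right)
\exp\left(\frac{2(1+\kappa)}{h_0}\,\varepsilon(\bx)\right) \label{zup}
\end{equation}
The right-hand side tends to $j_1$ as $\bx\to0$.

We now impose the second condition, $z_1=1+j_1$.  Eq.~(\ref{zlow})
bounds $\bx$ from above, and (\ref{zup}) bounds it from below.  Together
with (\ref{chiA}), (\ref{chi4}) and $\lambda=|\chi_{4,1}|/h_0^4$, this
shows that every solution of (\ref{cond}) satisfies
\begin{equation}
\fbox{$\displaystyle \bc\asymp1,\qquad\bx\asymp1,\qquad\lambda\asymp g$}
\label{resA}
\end{equation}
The constants depend only on $K$ and $M$.  In particular $\lambda(t)$ is
bounded, by (\ref{abs}).

\subsection{Existence of solutions}

Fix $t$ and any $\tau>\tau_c$.  In the original units the extra coupling
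is proportional to $Z$.  By (\ref{leb}), the inverse susceptibility in
these units is a nonincreasing Lipschitz function of $Z$.  Hence
$\chi_1$ is strictly increasing in $Z$ and takes every positive value,
and $\chi_1=h_0$ determines a continuous function $Z(\tau)$.

As $\tau\downarrow\tau_c$ we have $\bx\to\infty$, and $z_1\to\infty$ by
(\ref{zlow}).  As $\tau\to\infty$ we have $\bx\to0$, and $\limsup
z_1\le j_1$ by (\ref{zup}).  By continuity, $z_1=1+j_1$ for some $\tau$.
The conditions (\ref{cond}) can thus be solved at every scale.

\section{Third rewriting: an auxiliary field \label{rapid}}

Let $K$ now be of the rapidly decaying type.  Then $R(\infty)=0$, and the
regulator is repulsive at long wavelengths.  The correlation inequalities
no longer apply to the regulated theory.  We will express it as an
average of ferromagnets in a random external field, to which (\ref{dss})
does apply.

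We assume that the theory without a cutoff satisfies
\begin{equation}
\int x^4\,G \le \mathrm{const}\cdot\chi\,\xi^4\qquad(\tau>\tau_c)
\label{S}
\end{equation}
Away from $\tau_c$ this follows from the exponential decay in Appendix A
and at weak coupling.  Near $\tau_c$ it follows if, along the flow for
\emph{one} $K$ of Pauli-Villars type, the $p^4$ terms of $\V_2$ stay
bounded as $t\to\infty$, as they do when the vertices approach a fixed
point.  Indeed, $G_R=h+h^2\V_2$ then has a bounded fourth moment.  So
does $G_0\le G_R$, and (\ref{resA}) gives (\ref{S}).

In the rest of this section $G$ is the two-point function of $\Phi$
without a cutoff, and products of kernels are convolutions.  We suppose
that $\bc$ and $\bx$ are small, and put
\begin{equation}
\vartheta \equiv \bc^{1/4}+\bx
\end{equation}
The letter $C$ and the symbol $O$ involve constants that depend only on
$K$ and on the constant in (\ref{S}).

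\subsection{Expansion of the two-point function}

Let $a\equiv\int|R(x)|\,d^3x$ and $A\equiv a-R$.  Then $A$ is a
nonnegative operator, and its absolute kernel $|A|$ has integral at most
$2a$.  We take $4a\bc\le1$.  We write
\[
\e^{-\frac12(\Phi,R\Phi)} = \e^{-\frac{a}{2}(\Phi,\Phi)}\,
\e^{\frac12(\Phi,A\Phi)}
\]
and express the last factor as the average of $\e^{(\psi,\Phi)}$ over a
Gaussian field $\psi$ of covariance $A$.

Let $u(\psi)$ and $\C(\psi)=\delta u/\delta\psi$ be the mean and the
covariance of $\Phi$ in the theory with the extra squared mass $a$ and
the external field $\psi$.  By (\ref{dss}) and Griffiths' inequality,
\begin{equation}
0\le\C(\psi)\le G\quad\text{pointwise, for every }\psi \label{C}
\end{equation}
After integration over $\Phi$, the action of $\psi$ is therefore
uniformly convex.  This use of (\ref{dss}) is taken from \cite{BD}.
Denoting the average over $\psi$ by $\E$, we have
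\begin{equation}
G_R = \E\,\C(\psi) + \mathrm{Cov}(u,u) \label{split}
\end{equation}

The distribution of $\psi$ is the stationary distribution of
\begin{equation}
d\psi_s = \left(-\psi_s+Au(\psi_s)\right)ds+\sqrt{2A}\,dB_s
\label{lang}
\end{equation}
where $B_s$ is a standard Brownian motion in field space.  The
Helffer-Sj\"ostrand formula \cite{HS} gives
\begin{equation}
\mathrm{Cov}(u,u)=\int_0^\infty ds\;
\E\left[\,\C(\psi_s)\,\mathcal{J}_s\,A\,\C(\psi_0)\right] \label{hs}
\end{equation}
Here $\mathcal{J}_s=\delta\psi_s/\delta\psi_0$ solves
$\partial_s\mathcal{J}_s=(-1+A\,\C(\psi_s))\mathcal{J}_s$ with
$\mathcal{J}_0=1$.  Iterating this equation and using (\ref{C}), we
obtain the pointwise bound
\[
\int_0^\infty ds\,\left|\mathcal{J}_s-\e^{-s}\right|\le
\sum_{n\ge1}(|A|G)^n
\]
Let
\begin{equation}
D\equiv G-\E\,\C(\psi),\qquad 0\le D\le G
\end{equation}
From the identity
\[
GAG-\C(\psi_s)A\,\C(\psi_0) = (G-\C(\psi_s))A\,\C(\psi_0) +
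GA\,(G-\C(\psi_0))
\]
and (\ref{split}), (\ref{hs}), we find
\begin{equation}
\left|G_R-G-GAG\right| \le D + D|A|G + G|A|D + \sum_{n\ge2}G(|A|G)^n
\label{expand}
\end{equation}
It remains to show that $D$ is small compared with $G$.  Since $\psi$
contains white noise, we cannot expand in $\psi$.

\subsection{Comparison of two auxiliary fields}

Let $\psi^0$ solve (\ref{lang}) with $A$ replaced by $a$, driven by the
same noise.  This corresponds to $R=0$, for which $G_R=G$.  Hence
(\ref{split}) and (\ref{hs}) give
\begin{equation}
0\le G-\E\,\C(\psi^0)\le\sum_{n\ge1}G(aG)^n \label{D0}
\end{equation}
The integral of the right-hand side is at most $2a\bc^2$.

Both equations are contractions, so we may take the pair $(\psi,\psi^0)$
to be stationary.  The white noise cancels in the difference
$\zeta=\psi-\psi^0$:
\[
d\zeta = \left(-\zeta+A\left[u(\psi)-u(\psi^0)\right]-Ru(\psi^0)\right)ds
+\sqrt2\,(\sqrt A-\sqrt a)\,dB
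\]
We estimate the three sources at a point $x$.
\begin{enumerate}
\item By (\ref{C}), $|u(\psi)-u(\psi^0)|\le G|\zeta|$.
\item By Jensen's inequality, $\E\,(Ru(\psi^0))(x)^2\le
\vev{(R\Phi)(x)^2}\le\bc\int_pR^2$.
\item The integrated noise has variance $\int_p(\sqrt a-\sqrt{a-R})^2\le
\int_pR$.
\end{enumerate}
Thus the root mean square of $\zeta(x)$ is at most $C$ plus $2a\bc$ times
itself, and
\begin{equation}
\E\,\zeta(x)^2\le C
\end{equation}

Let $f$ be the indicator function of the unit cube.  For real $\theta$
define
\[
v(\theta)=(f,u(\psi+\theta f)),\qquad v^0(\theta)=(f,u(\psi^0+\theta f))
\]
For all $\theta$ we have $|v-v^0|\le N\equiv(f,G|\zeta|)$, and $\E N\le
C\bc$.

The derivative $v'$ is the variance of $(f,\Phi)$.  By (\ref{C}) it is at
most $\bc$ for all $\theta$.  Hence, in any external field, the centered
variable $(f,\Phi)$ has a Laplace transform bounded by
$\e^{\bc\theta^2/2}$.  Its third moment therefore obeys $|v''|\le
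C\bc^{3/2}$, and the same holds for $v^0$.

Landau's inequality $\|F'\|_\infty^2\le2\|F\|_\infty\|F''\|_\infty$,
applied to $F=v-v^0$, now gives
\begin{equation}
\E\left|(f,\C(\psi)f)-(f,\C(\psi^0)f)\right|\le C\,\bc^{5/4}
\end{equation}
Together with (\ref{D0}), this yields $(f,Df)\le C\bc^{5/4}$.

To pass from the cube to all of space, we use
\[
(f,Df)=\int D(x)\prod_{i=1}^3(1-|x_i|)_+ \ge \int D-\sum_{i=1}^3\int
|x_i|\,G
\]
The last sum is at most $C\bc\,\bx$, by the Schwarz inequality.
Consequently
\begin{equation}
\int D\le C\vartheta\,\bc,\qquad
\int x^2D\le\left(\int D\int x^4G\right)^{1/2}\le
C\sqrt\vartheta\;\bc\,\bx^2 \label{Dsmall}
\end{equation}
The second bound is the only place where (\ref{S}) enters.

\subsection{Solving the conditions}

We take the zeroth and second moments of (\ref{expand}).  The Fourier
transform of $GAG$ is $G(p)^2(a-R(p))$.  With $R'\equiv\partial
R/\partial p^2$ at $p=0$, (\ref{Dsmall}) gives
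\[
\chi_R=\bc\,(1+O(\vartheta)),\qquad
\frac16\int x^2G_R=\bc\,\bx^2\left(1+O(\sqrt\vartheta)\right)
+\bc^2\left(R'+O(\vartheta)\right)
\]
The term $R'$ cancels in $\Gamma=1/G_R-R$, and we obtain
\begin{equation}
\Gamma(0)=\frac{1+O(\vartheta)}{\bc},\qquad
\frac{\partial\Gamma}{\partial p^2}\Big|_{p=0}=
\frac{\bx^2}{\bc}\left(1+O(\sqrt\vartheta)\right)+O(\vartheta)
\label{Gamma}
\end{equation}

Consider the region
\begin{equation}
\frac12\le M^2\bc\le2,\qquad\frac12\le M\bx\le2 \label{region}
\end{equation}
in which $\vartheta=O(M^{-1/2})$.  By (\ref{Gamma}), any solution of
(\ref{cond}) in this region satisfies
\begin{equation}
\fbox{$\displaystyle M^2\bc=1+O(M^{-1/4}),\qquad M\bx=1+O(M^{-1/4})$}
\label{resB}
\end{equation}
Fix $M$ large enough, independently of $t$.  Then there are no solutions
on the boundary of (\ref{region}).  A flow starts at $M^2\bc=M\bx=1$,
and so it can never leave the region.  This proves (\ref{main}).

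Solutions exist for every $t$.  To see this, choose an interval of $\tau$
over which $M\bx$ passes from $2$ to $\frac12$ without leaving that
range, and use $M^2\bc\in[\frac12,2]$ in place of $Z$.  On this rectangle
consider
\[
\frac{\Gamma(0)}{M^2}-1,\qquad
\frac{M^2}{\Gamma(0)}\frac{\partial\Gamma}{\partial p^2}\Big|_{p=0}-1
\]
By (\ref{Gamma}), the first function has opposite signs on one pair of
sides, and the second on the other pair.  They have a common zero by the
Poincar\'e-Miranda theorem.

\section{Wilson-Fisher fixed point \label{WF}}

We now take any flow covered by (\ref{resA}) or (\ref{resB}).  Since
$\xi(\tau(t))\asymp\e^t$, and $\xi$ is bounded away from $\tau_c$, we have
$\tau(t)\to\tau_c$.  By continuity, $\tau(t)$ takes every value just above
$\tau_c$.  The flow therefore runs through the whole critical region.

\subsection{Anomalous dimension of the field}

Taking the logarithm of (\ref{main}), we obtain
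\begin{equation}
\int_0^t dt'\,\eta(t') = \ln\frac{\xi^2}{\chi}+O(1),\qquad
t=\ln\xi+O(1)
\end{equation}
The errors stay bounded as $t\to\infty$.  Hence the upper and lower limits
of the average $\frac1t\int_0^t\eta$ are those of $2-\ln\chi/\ln\xi$, and
do not depend on $K$ or $M$.  If the average converges for one cutoff
function, it converges for all of them.  In particular, whenever
$\eta(t)$ has a limit $\eta^*$,
\begin{equation}
\fbox{$\displaystyle \eta^*=2-\lim_{\tau\downarrow\tau_c}
\frac{\ln\chi}{\ln\xi}$} \label{eta}
\end{equation}

For the Pauli-Villars type we know more.  Since $\lambda$ is bounded,
$\liminf_{t\to\infty}|\beta|=0$.  Since $\lambda\asymp g$, the coupling
stays away from zero for one $K$ if and only if it does for all.  If it
does, the tree bound $|\chi_4|\le\chi^4$ \cite{BFS} gives
$\chi^2\ge\mathrm{const}\cdot\xi^3$.  With $\xi^2\ge\chi/4$, we obtain
$0\le\eta^*\le\frac12$.

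\subsection{Anomalous dimension of the squared mass}

Suppose that $\beta_m(t)\to\beta_m^*>-2$.  By (\ref{defs}),
\[
y=\e^{(2+\beta_m^*+o(1))t}
\]
Suppose also that $c(t)\to c^*\ne0$.  This says that the fixed point
${m^2}^*=-c^*/(2+\beta_m^*)$ is not at the normalization point.  Since
$Zk^2\asymp1/\chi\to0$, we have $\tau_B(t)\to\tau_c$.  Integrating
$d\tau_B/dt=-c/y$, we obtain
\[
|\tau_B(t)-\tau_c|=\e^{-(2+\beta_m^*+o(1))t}
\]

For the rapidly decaying type, $\tau=\tau_B$.  For the Pauli-Villars type
the two differ by $R(\infty)Zk^2$, but this does not change the exponent.
Indeed, (\ref{mf}) gives $Zk^2\le\mathrm{const}\cdot(\tau-\tau_c)$.  Its
first inequality, applied to the regulated ferromagnet, gives
$Zk^2\le1/y$.  Therefore
\[
\mathrm{const}\cdot|\tau_B-\tau_c| \le \tau-\tau_c \le
|\tau_B-\tau_c|+R(\infty)/y
\]
In both cases we conclude that
\begin{equation}
\fbox{$\displaystyle 2+\beta_m^*=-\lim_{\tau\downarrow\tau_c}
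\frac{\ln(\tau-\tau_c)}{\ln\xi}$} \label{nu}
\end{equation}
The right-hand sides of (\ref{eta}) and (\ref{nu}) are the exponents
$\eta$ and $1/\nu$ of the theory without a cutoff.

For the Pauli-Villars type, the condition on $c$ can be dropped if
$\eta(t)\to\eta^*$ and
\begin{equation}
2\kappa<2-\eta^* \label{kappa}
\end{equation}
In the original units, the susceptibility of the regulated theory is
$h_0/(Zk^2)$, and the extra coupling is $Zk^5J(kx)$.  In the rescaled
variables, $\delta\chi_R/\delta J(r)=h_0^2-\omega_1(r)$.  Differentiating
along the flow, we obtain
\[
2-\eta=-h_0\,y\,\frac{d\tau}{dt}+\frac{1}{h_0}\int
(h_0^2-\omega_1)\,(\eta-5-r\cdot\nabla)J
\]
As $\int(3+r\cdot\nabla)J=0$, the integral equals
\[
(\eta-2)\int(h_0^2-\omega_1)J+\int\omega_1\,(3+r\cdot\nabla)J
\]
For Yukawa potentials $r\cdot\nabla J\le-J$.  By (\ref{omega}), the
integral is thus bounded, and it is at most $2j_0h_0^2$ when $\eta\le2$.
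Hence $-h_0\,y\,d\tau/dt$ is bounded above, and at least
$2-\eta-2\kappa$.  Under (\ref{kappa}) we have $-d\tau/dt\asymp1/y$ for
large $t$, and (\ref{nu}) follows by integration.

For $\eta^*\le\frac12$, it suffices that $\kappa<\frac34$.  This holds
for every $K$ if $M$ is large.  For $M=0$ we have
\[
\kappa=\int b\,d\rho\int\frac{d\rho}{b}-1
\]
and Kantorovich's inequality gives $\kappa\le\frac{9}{16}$ for every
$\rho$ supported in $[1,4]$.

\section{Conclusion}

We have compared the exact solutions of a modified Polchinski equation
for different cutoff functions, in three dimensions and with one field.
The estimates (\ref{resA}) and (\ref{resB}) are uniform in the scale,
although the coupling is strong over most of the flow.  They identify
$\eta^*$ and $\beta_m^*$ with the exponents of the critical point.  For
these two classes of $K$, this gives the independence expected in
\cite{Son}.

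The earlier results of this kind that we know need an approximation, such
as the local potential approximation \cite{BHLM}, or a small parameter,
as in the fermionic model of \cite{GMR}, or a formal change of variables
\cite{LM,Son15,IIS}.  Our starting point is closer to that of
Bauerschmidt and Dagallier \cite{BD}, who controlled Polchinski's
equation for a pure mass regulator by correlation inequalities.  They did
not consider the wave function factor or other cutoff functions.

Several questions remain.  We have shown that the normalization
conditions have solutions at every scale, but not that these form a
unique differentiable branch, nor that the flow converges.  As in
\cite{Son}, this is presupposed when one speaks of the fixed point.  We
have not removed the assumption (\ref{S}) from sect.~\ref{rapid}.
Finally, the cutoff functions of \cite{Son} are exactly $1$ for $p^2<1$,
so that $R$ is infinite there.  They are uniform limits of our second
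class, but the required $M$ grows in the limit, and our proof does not
cover them.

\appendix

\section{Removing the lattice}

All the identities and inequalities above are first used on a finite
periodic lattice, with $J$ averaged over lattice cells and $R$ sampled at
the lattice sites.  We let the size go to infinity and then the spacing
go to zero, along subsequences.  Replacing sums by integrals is justified
once the moments that we use have uniformly small tails.

Let $w\ge0$ be any additional ferromagnetic coupling.  A decrease of
$\tau$ is included as a delta function.  Integrating (\ref{leb}), we
obtain
\begin{equation}
G_w\le\sum_{n\ge0}G(wG)^n\qquad\text{if}\quad\chi\int w<1 \label{step}
\end{equation}
Suppose that $\int\e^{\mu|x|}G$ is bounded uniformly in the lattice for
some $\mu>0$, and that $w$ decays exponentially.  By H\"older's
inequality, we may decrease $\mu$ until the weight $\e^{\mu|x|}$
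increases $\int G$ and $\int w$ by at most a factor $2$.  If
$\chi\int w\le\frac18$, then (\ref{step}) bounds $\int\e^{\mu|x|}G_w$
uniformly.

We start at large $\tau$, where the uniform decay is known \cite{BFS}.
As long as $\chi$ stays bounded, a finite number of such steps reaches any
$\tau>\tau_c$, and any of the theories $G_s$ of sect.~\ref{ferro}.  All
their moments therefore converge along a subsequence.  So does $\chi_4$,
since $|U_4|\le2(G_{12}G_{24}G_{43}G_{31})^{1/2}$ and $\sqrt G$ has
exponentially small tails in both $L^1$ and $L^2$.  By (\ref{leb}), the
moments of $G$ are locally Lipschitz in $\tau$ and $Z$, uniformly in the
lattice.  One subsequence then serves for all parameters, and the limits
are continuous.

In sect.~\ref{rapid}, (\ref{split}) and (\ref{hs}) give
$|G_R|\le\sum_{n\ge0}G(|A|G)^n$, which controls the tails of $G_R$.  The
Poincar\'e-Miranda theorem is applied on the finite lattice.  Its
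solutions lie in a compact rectangle, and any limit point solves
(\ref{cond}).  All the estimates hold for every such limit.

\end{document}
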